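\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\dft}[1]{\emph{\textbf{#1}}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\title{A Tight Lower Bound for Stable Roommates Solvability\\ with One Indifferent Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    An instance of the Stable Roommates Problem (SR) with $2n$ agents takes $\Theta(n^2 \log n)$ bits to write down. Rosenbaum showed that deciding whether an instance has a stable matching requires $\Omega(n^2)$ Boolean queries to the agents' preferences. He asked if this bound can be raised to $\Omega(n^2 \log n)$, which is linear in the size of the input.

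    We show that it can as soon as a single agent is indifferent about its partner. The same $\Omega(n^2 \log n)$ bound holds for the existence of super-stable and strongly stable matchings when just two lists contain ties, and for strict lists with forbidden pairs. These bounds are tight, and they apply to adaptive, bounded-error randomized algorithms. In particular, the $O(n^2)$ time algorithms of Irving and Manlove and of Fleiner, Irving, and Manlove are optimal up to a constant factor, however each list is encoded. For ordinary strict instances we obtain the same bound when one agent must be queried last, which covers non-adaptive algorithms. We do not settle the fully adaptive strict case. All of the results follow from a communication lower bound for testing whether two points lie on the same cycle of a product of permutations.
\end{abstract}

\section{Introduction}

In the Stable Roommates Problem (SR) of Gale and Shapley~\cite{GS62}, each of $2n$ agents ranks all of the others. The task is to divide the agents into pairs so that no two agents would both rather be with each other than with their partners. Such a stable matching may fail to exist, and an instance that has one is called solvable. Irving~\cite{Irving85} showed how to decide solvability in $O(n^2)$ time, and Gusfield and Irving~\cite{GI89} asked whether quadratic time is necessary.

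Applications often depart from this model. Agents may be indifferent between some partners, and some pairs may be ruled out by whoever runs the market. Irving's algorithm has been extended to both situations with no loss in running time. Irving and Manlove~\cite{IM02} decide in $O(n^2)$ time whether an instance with ties has a super-stable matching, one that is stable however the ties are broken. Fleiner, Irving, and Manlove~\cite{FIM07} decide in $O(n^2)$ time whether some stable matching avoids a given set of forbidden pairs. Manlove's book~\cite{Manlove13} surveys these variants and their uses.

Rosenbaum~\cite{Rosenbaum25} addressed the question of Gusfield and Irving in a model that does not depend on how preferences are stored. He proved that SR solvability requires $\Omega(n^2)$ Boolean queries, even if any yes/no question may be put to an agent. An instance has $\Theta(n^2 \log n)$ bits, however, and a random access machine reads $\Theta(\log n)$ of them at a time. His result therefore gives only $\Omega(n^2 / \log n)$ memory accesses, and he asked whether $\Omega(n^2 \log n)$ queries are needed. Gonczarowski et al.~\cite{GNOR19} had raised the same gap for finding a stable marriage. The issue is whether a mechanism can get by with a vanishing fraction of the information in the agents' lists.

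\subsection{Our Contributions}

We close the gap for solvability with ties, under each of the three standard notions of stability, and for solvability with forbidden pairs. In each case the hard instances differ from ordinary SR instances at only one or two agents.

\begin{thm}[Informal, cf.\ Theorem~\ref{thm:main}]\label{thm:informal}
    Each of the following problems on $2n$ agents with complete lists requires $\Omega(n^2 \log n)$ Boolean queries, even for adaptive randomized algorithms that err with probability $1/3$.
    \begin{enumerate}
        \item Decide if there is a weakly stable matching, when one agent is indifferent among all partners and every other list is strict.
        \item Decide if there is a super-stable matching, or if there is a strongly stable matching, when two lists contain ties of length two and every other list is strict.
        \item Decide if there is a stable matching without forbidden pairs, when all lists are strict and every forbidden pair contains one of two fixed agents.
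    \end{enumerate}
\end{thm}

Since $O(n^2 \log n)$ queries reveal the whole instance, the bounds are tight. As in~\cite{Rosenbaum25}, a query may depend on a whole batch of agents, where the batches are fixed in advance and each contains at most half of the agents. This has the following computational consequence.

\begin{cor}\label{cor:machines}
    For each problem in Theorem~\ref{thm:informal}, a randomized random access machine (RAM) with $O(\log n)$-bit words makes $\Omega(n^2)$ memory accesses in expectation, and a probabilistic Turing machine takes $\Omega(n^2 \log n)$ expected time. This remains true if each batch is preprocessed arbitrarily and separately. In particular, the algorithms of~\cite{IM02} and~\cite{FIM07} are optimal up to a constant factor.
\end{cor}

The same construction applies to the original problem when adaptivity is slightly restricted. Suppose that one agent is late, so that the mechanism must finish questioning everyone else before it hears from that agent. A questionnaire that is fixed in advance is a special case.

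\begin{thm}[Informal, cf.\ Theorem~\ref{thm:strict}]\label{thm:informal-strict}
    SR solvability with strict lists requires $\Omega(n^2 \log n)$ Boolean queries if one designated agent must be queried last.
\end{thm}

The $\Omega(n^2)$ bounds of~\cite{GNOR19,Rosenbaum25} come from set disjointness, and they store one bit for each pair of agents. To gain a factor of $\log n$ we store permutations instead. An instance has room for $\Theta(n)$ disjoint perfect matchings, each of which carries $\Theta(n \log n)$ bits. We arrange these matchings in a sequence so that a stable matching can pass from one to the next only along whole alternating cycles. A few ties then make the instance solvable exactly when, at some step of the sequence, two marked agents lie on different cycles. Section~\ref{sec:lb} gives this reduction.

It remains to show that each of these cycle tests costs $\Omega(n \log n)$ bits of communication, and that the costs add up. We do this in Section~\ref{sec:cycle}. The main step shows that a long product of permutations, supplied alternately by two independent sources of high entropy, is nearly invariant under many disjoint $3$-cycles. Such a product cannot usually have almost all of its points on one cycle, whereas a cheap protocol would yield sources for which it does.

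\begin{rem}
    We do not answer Rosenbaum's question in its original form, with strict lists and unrestricted adaptivity. Our instances are hard because the answer depends on $\Theta(n)$ separate tests. Once the indifferent agent names a first choice, only one test matters, and an adaptive algorithm can go straight to it.
\end{rem}

\subsection{Related Work}

Quadratic lower bounds for finding a stable marriage were proved in increasingly general models by Ng and Hirschberg~\cite{HN90}, Segal~\cite{Segal07}, and Gonczarowski et al.~\cite{GNOR19}. Chou and Lu~\cite{CL10} obtained $\Omega(n^2 \log n)$ bounds for deterministic algorithms that read individual bits of list entries, and for deterministic non-interactive protocols. The work closest to ours is that of Rosenbaum~\cite{Rosenbaum25}. We use his query model, and we follow him in phrasing reductions as embeddings in the sense of~\cite{ER18}. To our knowledge, his $\Omega(n^2)$ bound was the best known for all of the problems in Theorem~\ref{thm:informal}.

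The three notions of stability with ties were studied by Irving~\cite{Irving94}, and forbidden pairs were first studied by Dias et al.~\cite{DFFS03}. With unrestricted ties, the existence of a weakly stable matching is NP-complete~\cite{Ronn90}. With one indifferent agent it is decidable in polynomial time, by running Irving's algorithm once for each first choice that this agent could have.

Our cycle test is a special case of two-party $s$--$t$ connectivity. Hajnal, Maass, and Tur\'an~\cite{HMT88} showed that connectivity on $N$ vertices has deterministic communication complexity $\Theta(N \log N)$. Raz and Spieker~\cite{RS95} proved an $\Omega(N \log\log N)$ nondeterministic bound for deciding whether two matchings form a Hamiltonian cycle. Zhang~\cite{Zhang26} recently settled the nondeterministic complexity of connectivity, and proved a randomized bound of $\Omega(N \log \min\set{1/\varepsilon, N})$ for error $\varepsilon$. We need constant error, two terminals, and a conjunction of many instances, so we prove our bound from scratch.

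That proof uses several known ideas. Interleaved products were studied in communication complexity by Gowers and Viola~\cite{GV15}. Deducing near-invariance from a small entropy increment is familiar from random walks on groups~\cite{KV83}. Our way of finding $3$-cycles is Bochert's~\cite{Bochert89}. Conditioning on a prefix of one input and a suffix of the other is standard in direct sum arguments~\cite{BBCR13}.

\section{Background and Definitions}

\subsection{The Stable Roommates Problem}

An instance consists of $2n$ \dft{agents}, each with a ranked list of all other agents. A list may contain \dft{ties}, which are sets of equally ranked agents. An instance without ties is \dft{strict}. The word ``prefers'' always means strict preference. A \dft{matching} $M$ is a partition of the agents into pairs. We say that $u$ \dft{refuses} $v$ if $u$ prefers its partner in $M$ to $v$. The matching is
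\begin{itemize}
    \item \dft{weakly stable} if no two agents prefer each other to their partners;
    \item \dft{strongly stable} if, whenever $u$ prefers $v$ to its partner, $v$ refuses $u$;
    \item \dft{super-stable} if in every pair $\set{u, v} \notin M$, one agent refuses the other.
\end{itemize}
A pair violating the relevant condition \dft{blocks} $M$. Each condition implies the ones before it. In a strict instance the three coincide, and we simply say \dft{stable}. A \dft{forbidden pair} may not be used in a matching, but it may still block.

When we describe an instance, we give only the beginning of each list. The remaining agents follow in a fixed strict order. We call a pair \dft{unlisted} if each of its agents lies in this tail of the other's list.

We need one standard fact (see~\cite{GI89}).

\begin{lem}\label{lem:opposition}
    Let $M$ and $M'$ be stable matchings of a strict instance. Then no pair of $M$ consists of two agents who both prefer $M'$ to $M$.
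\end{lem}
\begin{proof}
    Let $P$ be the set of agents who prefer $M$, and $Q$ the set of those who prefer $M'$. Since $M'$ is stable, $M$ matches $P$ into $Q$. Since $M$ is stable, $M'$ matches $Q$ into $P$. Hence $|P| = |Q|$, and every agent of $Q$ has its $M$-partner in $P$.
\end{proof}

\subsubsection{Towers}

Our instances are built from the following strict instances. Take equally many \dft{men} and \dft{women}, and let $M_0, M_1, \ldots, M_r$ be pairwise disjoint perfect matchings between them. The pairs in $M_p$ have \dft{level} $p$. In the \dft{tower} defined by these matchings, each man lists his $r + 1$ partners by increasing level, and each woman lists hers by decreasing level.

The cycles of the graph $M_p \cup M_{p+1}$ are called \dft{$p$-cycles}. Given a matching that uses only pairs from $M_0, \ldots, M_r$, we write $\ell(v)$ for the level of the pair containing $v$.

\begin{lem}\label{lem:tower}
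    In a tower, the following hold.
    \begin{enumerate}
        \item Each $M_p$ is stable. So is the matching that agrees with $M_{p+1}$ on one $p$-cycle and with $M_p$ elsewhere.
        \item Every stable matching uses only pairs from $M_0, \ldots, M_r$. On each $p$-cycle, either all agents have $\ell(v) \leq p$ or all agents have $\ell(v) > p$.
    \end{enumerate}
\end{lem}
\begin{proof}
    Consider a matching as in part~1. Unlisted pairs are refused by both agents. Pairs of level below $p$ are refused by the woman, and pairs of level above $p + 1$ by the man. The two agents of an unused pair of level $p$ or $p + 1$ are both matched at the other of these two levels, so one of them refuses.

    For part~2, let $M$ be stable. Both agents of an unlisted pair prefer their partners in $M_0$, so $M$ has no unlisted pair by Lemma~\ref{lem:opposition}. Fix $p < r$, and let $X$ and $Y$ be the sets of men and women with $\ell(v) > p$. Since $M$ matches $X$ with $Y$, we have $|X| = |Y|$. Let $m \in X$, and let $v$ be his partner in $M_p$ or in $M_{p+1}$. Either $M$ matches $m$ with $v$, or $m$ prefers $v$ to his partner and so $v$ refuses him. In both cases $v \in Y$. Thus $M_p$ and $M_{p+1}$ both match $X$ onto $Y$, and $X \cup Y$ is a union of $p$-cycles.
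\end{proof}

We will insert agents from outside a tower into its lists. An agent \dft{ranks $u$ at level $p + \frac12$} if $u$ is placed where a partner of that level would go.

\subsection{Communication Complexity and Embeddings}

We use Yao's two-party model~\cite{Yao79,KN97}. Alice holds $x$, Bob holds $y$, and they exchange bits in order to compute $f(x, y)$. They share random coins and may err with probability $1/3$ on each input. The \dft{cost} of a protocol is the expected number of bits exchanged on the worst input. For a deterministic protocol, the inputs that produce a given transcript form a \dft{rectangle}, that is, a product of a set of $x$'s and a set of $y$'s.

Permutations act on the right, so $\alpha\beta$ means first $\alpha$ and then $\beta$. A pair $(\alpha, \beta)$ of permutations of $\Z_N$ \dft{passes} if $0$ and $1$ lie on the same cycle of $\alpha\beta$, and otherwise it \dft{fails}. In the \dft{cycle problem}, Alice holds permutations $x = (\alpha_0, \ldots, \alpha_{T-1})$, Bob holds permutations $y = (\beta_0, \ldots, \beta_{T-1})$, and
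\[
    \cyc_{N,T}(x, y) =
    \begin{cases}
        1 & \text{if $(\alpha_q, \beta_q)$ passes for every $q$,}\\
        0 & \text{otherwise.}
    \end{cases}
\]
We prove the following in Section~\ref{sec:cycle}.

\begin{thm}\label{thm:cycle}
    There is a constant $c > 0$ such that for all large $N$ and all $T \geq 99$, every protocol for $\cyc_{N,T}$ has cost at least $c\, T N \log N$.
\end{thm}

In the query model of~\cite{Rosenbaum25}, the agents are partitioned in advance into \dft{batches}. A \dft{query} is an arbitrary Boolean function of the lists in one batch, and it may be chosen based on earlier answers. An \dft{embedding} of the cycle problem maps each input $(x, y)$ to an instance so that
\begin{enumerate}
    \item the instance has a matching of the required kind if and only if $\cyc_{N,T}(x, y) = 0$, and
    \item the lists in each batch are determined by $x$ alone or by $y$ alone.
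\end{enumerate}
Given an embedding, Alice and Bob can run any query algorithm on the instance. For each query, a player who knows the batch announces the answer. An algorithm that makes $Q$ queries in expectation thus gives a protocol of cost $Q$.

\section{The Lower Bound}\label{sec:lb}

Throughout this section $T = \lfloor N/4 \rfloor$. We first encode an input of $\cyc_{N,T}$ in a tower, and then attach a gadget for each notion of stability.

The matchings of a tower must be disjoint, while the players' permutations are arbitrary. We deal with this by splitting each permutation in two. Call two permutations \dft{discordant} if they differ at every point.

\begin{lem}\label{lem:factor}
    Any permutations $\pi_0, \ldots, \pi_{T-1}$ of $\Z_N$ can be written as $\pi_q = \sigma_q \tau_q$, where the $\sigma_q$ are pairwise discordant and the $\tau_q$ are pairwise discordant.
\end{lem}
\begin{proof}
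    Choose $\sigma_0, \sigma_1, \ldots$ in order, and put $\tau_q = \sigma_q^{-1} \pi_q$. It suffices for $\sigma_q$ to be discordant with $\sigma_j$ and with $\pi_q \tau_j^{-1}$ for all $j < q$. Deleting these $2q \leq N/2$ perfect matchings from $K_{N,N}$ leaves minimum degree at least $N/2$. By Hall's theorem the remaining graph has a perfect matching, which we take as $\sigma_q$.
\end{proof}

Let $\rho_q$ be the shift $i \mapsto i + q$. Using Lemma~\ref{lem:factor}, Alice writes $\alpha_q \rho_q^{-1} = \sigma_q \tau_q$ and Bob writes $\beta_q \rho_q^{-1} = \sigma'_q \tau'_q$. Take six sets of agents $V_1, \ldots, V_6$, each a copy of $\Z_N$. The odd sets consist of men and the even sets of women. For each $q < T$, consider the bijections
\[
    V_1 \xrightarrow{\ \sigma_q\ } V_2 \xrightarrow{\ \tau_q\ } V_3 \xrightarrow{\ \rho_q\ } V_4 \xrightarrow{\ \sigma'_q\ } V_5 \xrightarrow{\ \tau'_q\ } V_6 \xrightarrow{\ \rho_q\ } V_1 .
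\]
The three arrows that leave women form a perfect matching $M_{2q}$, and the three that leave men form a perfect matching $M_{2q+1}$. The $T$ bijections between any two consecutive sets are pairwise discordant. Hence $M_0, \ldots, M_{2T-1}$ are disjoint, and they define a tower that we call the \dft{main tower}. The lists of $V_1 \cup V_2 \cup V_3$ depend only on $x$, and those of $V_4 \cup V_5 \cup V_6$ depend only on $y$.

Let $t$ be the man $1 \in V_1$. For $0 \leq q \leq T$, let $u_q$ be the woman $-q \in V_6$. For $q < T$, she is the partner of $0 \in V_1$ in $M_{2q}$. The six arrows compose to $\alpha_q \beta_q$, so
\begin{equation}\label{eq:test}
    \text{$u_q$ and $t$ lie on the same $2q$-cycle} \iff \text{$(\alpha_q, \beta_q)$ passes.}
\end{equation}
If $(\alpha_q, \beta_q)$ fails, let $F_q$ be the matching that agrees with $M_{2q+1}$ on the $2q$-cycle of $u_q$ and with $M_{2q}$ elsewhere. By Lemma~\ref{lem:tower} it is stable in the main tower, and it has $\ell(u_q) = 2q + 1$ and $\ell(t) = 2q$.

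\subsection{One Indifferent Agent}

The instance $R(x, y)$ consists of the main tower and the following $2T + 4$ agents, where $0 \leq q < T$.
\begin{center}
    \begin{tabular}{c|l}
        agent & preferences\\
        \hline
        $z$ & indifferent among all agents\\
        $e_q$ & $z,\ f_q$\\
        $f_q$ & $e_q,\ t,\ u_q,\ o$\\
        $o$ & $f_0, \ldots, f_{T-1},\ o',\ o''$\\
        $o'$ & $o'',\ o$\\
        $o''$ & $o,\ o'$
    \end{tabular}
\end{center}
In addition, $t$ and $u_q$ both rank $f_q$ at level $2q + \frac12$. The agents $o, o', o''$ form the cyclic triangle from the unsolvable instance of Gale and Shapley~\cite{GS62}. We write $R_q(x, y)$ for the strict instance in which $z$ instead has a strict list beginning with $e_q$.

\begin{prop}\label{prop:weak}
    $R(x, y)$ has a weakly stable matching if and only if $\cyc_{N,T}(x, y) = 0$. Moreover, $R_q(x, y)$ has a stable matching if and only if $(\alpha_q, \beta_q)$ fails.
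\end{prop}
\begin{proof}
    Let $M$ be weakly stable in $R(x, y)$. We claim that $o$ is matched with some $f_q$. If $o$ is matched with $o'$, then $\set{o', o''}$ blocks. If $o$ is matched with $o''$, then $\set{o, o'}$ blocks. If $o$ has a partner worse than $o''$, then $\set{o, o''}$ blocks. This proves the claim.

    So let $\set{o, f_q} \in M$. Then $\set{o', o''} \in M$, as this pair would otherwise block. Since $f_q$ prefers $e_q$ to $o$, the agent $e_q$ must be matched with $z$. For $j \neq q$, it follows that $\set{e_j, f_j} \in M$, as this pair would otherwise block. The agents of the main tower are therefore matched among themselves, and Lemma~\ref{lem:tower} applies to them. Both $t$ and $u_q$ must refuse $f_q$, so $\ell(t) \leq 2q < \ell(u_q)$. Hence $t$ and $u_q$ lie on different $2q$-cycles, and $(\alpha_q, \beta_q)$ fails by~\eqref{eq:test}.

    Conversely, suppose that $(\alpha_q, \beta_q)$ fails. Extend $F_q$ by the pairs $\set{z, e_q}$, $\set{f_q, o}$, $\set{o', o''}$, and $\set{e_j, f_j}$ for $j \neq q$. No pair inside the main tower blocks, so we check the new agents. The agents $z$, $e_q$, $o'$, and $f_j$ for $j \neq q$ prefer nobody to their partners. Each $e_j$ with $j \neq q$ prefers only $z$, and $o$ prefers only agents $f_j$ with $j \neq q$. The agent $o''$ prefers only $o$, who refuses. Finally, $f_q$ prefers $e_q$, $t$, and $u_q$, all of whom refuse. Thus the matching is weakly stable.

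    In $R_q(x, y)$, the agents $z$ and $e_q$ are each other's first choice. Its stable matchings are therefore exactly the weakly stable matchings of $R(x, y)$ that contain $\set{z, e_q}$. The argument above then gives the second statement.
\end{proof}

\subsection{Short Ties and Forbidden Pairs}

Under strong or super-stability, the indifferent agent $z$ would block with every $e_j$ that it does not choose. We replace it with a gadget that steps through the tests in order.

The \dft{clock} is the tower with men $c_0, \ldots, c_T$ and women $d_0, \ldots, d_T$ in which, for $0 \leq q \leq T$, the pairs of level $q$ are $\set{c_i, d_{i+q}}$. Indices are taken modulo $T + 1$. For each $q < T$, all agents of the clock lie on a single $q$-cycle. The instance $S(x, y)$ consists of the main tower and the clock, joined by the following \dft{links}.
\begin{itemize}
    \item For $0 \leq q \leq T$, the man $c_0$ ties $u_q$ with his partner of level $q$, and $u_q$ ranks $c_0$ at level $2q + \frac12$.
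    \item For $0 \leq q < T$, the man $t$ ties $d_q$ with his partner of level $2q + 1$, and $d_q$ ranks $t$ at level $q + \frac12$.
\end{itemize}
Only $c_0$ and $t$ have ties, and each tie has length two. Let $S^+(x, y)$ be the strict instance in which every tie is broken in favor of the link, and $S^-(x, y)$ the one in which every tie is broken against the link.

\begin{prop}\label{prop:super}
    The following are equivalent.
    \begin{enumerate}
        \item[(a)] $\cyc_{N,T}(x, y) = 0$.
        \item[(b)] $S^+(x, y)$ has a stable matching that contains no link.
        \item[(c)] $S(x, y)$ has a super-stable matching.
        \item[(d)] $S(x, y)$ has a strongly stable matching.
    \end{enumerate}
\end{prop}
\begin{proof}
    Call a matching \dft{regular} if it is the union of a stable matching of the main tower and a stable matching of the clock. Only links can block a regular matching. It is stable in $S^+(x, y)$ if and only if, for all $q$ in the respective ranges,
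    \begin{equation}\label{eq:links}
        \ell(c_0) \geq q \implies \ell(u_q) > 2q
        \qquad\text{and}\qquad
        \ell(t) \geq 2q + 1 \implies \ell(d_q) > q .
    \end{equation}
    The same conditions characterize its strong stability in $S(x, y)$. It is stable in $S^-(x, y)$ if and only if they hold with each ``$\geq$'' replaced by ``$>$''.

    (a)$\Rightarrow$(b). Suppose that $(\alpha_j, \beta_j)$ fails. Take $F_j$ together with the clock matching of level $j$. The first premise in~\eqref{eq:links} holds for $q \leq j$. We have $\ell(u_j) = 2j + 1$, and $\ell(u_q) \geq 2j > 2q$ for $q < j$. Since $\ell(t) = 2j$, the second premise holds only for $q < j$, and then $\ell(d_q) = j > q$.

    (b)$\Rightarrow$(c). In a matching without links, an agent who refuses another in $S^+(x, y)$ also does so in $S(x, y)$.

    (c)$\Rightarrow$(d) holds by definition.

    (d)$\Rightarrow$(a). Let $M$ be strongly stable. We first show that $M$ is regular. Ties occur only in men's lists and contain only women. A pair that blocks $M$ in $S^-(x, y)$ therefore has at least one agent whose preference is strict in $S(x, y)$, and so it violates strong stability. Hence $M$ is stable in $S^-(x, y)$.

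    For $j < T$, let $E_j$ be the regular matching with the main tower at level $2j + 1$ and the clock at level $j + 1$. With strict inequalities, the premises in~\eqref{eq:links} hold for $q \leq j$ and for $q < j$, respectively, and so do the conclusions. Thus $E_j$ is stable in $S^-(x, y)$. In that instance, both $t$ and $d_j$ prefer their partners in $E_j$ to each other, and so do the agents of any unlisted pair. By Lemma~\ref{lem:opposition}, $M$ contains no link $\set{t, d_j}$ and no unlisted pair. All women of the clock are therefore matched with men of the clock. This uses up those men, including $c_0$. So $M$ contains no link, and it is regular.

    It follows that $M$ satisfies~\eqref{eq:links}. Suppose that every pair $(\alpha_q, \beta_q)$ passes. Then for $q < T$,
    \[
        \ell(c_0) \geq q \implies \ell(u_q) > 2q \implies \ell(t) > 2q \implies \ell(d_q) > q \implies \ell(c_0) \geq q + 1 .
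    \]
    The first and third steps are~\eqref{eq:links}. The second uses~\eqref{eq:test} and Lemma~\ref{lem:tower} for the main tower, and the fourth uses Lemma~\ref{lem:tower} for the clock. Starting from $\ell(c_0) \geq 0$, we reach $\ell(c_0) \geq T$. Now~\eqref{eq:links} gives $\ell(u_T) > 2T$, although the highest level of the main tower is $2T - 1$. Hence some pair fails.
\end{proof}

\subsection{The Query Lower Bounds}

We can now state our results formally. All algorithms may be randomized and may err with probability $1/3$ on each instance.

\begin{thm}\label{thm:main}
    Fix any partition of $2n$ agents into batches of size at most $n$. Any algorithm for one of the problems in Theorem~\ref{thm:informal} makes $\Omega(n^2 \log n)$ adaptive Boolean queries in expectation on some instance. In the third problem, the forbidden pairs may be known in advance.
\end{thm}
\begin{proof}
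    Give batches to Alice one at a time until she has at least $n/2$ agents, and give the rest to Bob. Alice has fewer than $3n/2$ agents, so Bob has more than $n/2$. Let $N = \lfloor n/7 \rfloor$. Place $V_1 \cup V_2 \cup V_3$ among Alice's agents and $V_4 \cup V_5 \cup V_6$ among Bob's. The other lists in our constructions do not depend on $x$ or $y$, so those agents can be placed anywhere.

    An even number of agents is left over. Divide them into pairs whose members list each other first. These pairs belong to every weakly stable matching, and their members refuse everyone else, so they do not affect the answer.

    By Propositions~\ref{prop:weak} and~\ref{prop:super}, the maps $R$, $S$, and $S^+$ are now embeddings of $\cyc_{N,T}$ into the three problems. In the last case the forbidden pairs are the links, which do not depend on the input. Theorem~\ref{thm:cycle} gives a lower bound of $c\, T N \log N = \Omega(n^2 \log n)$.
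\end{proof}

\begin{thm}\label{thm:strict}
    Fix batches as in Theorem~\ref{thm:main}, one of which consists of a single agent $z$. Suppose that an algorithm decides the solvability of strict instances, and makes all of its other queries before its first query to $z$. Then it makes $\Omega(n^2 \log n)$ queries in expectation on some instance.
\end{thm}
\begin{proof}
    Let $Q$ bound the expected number of queries. Lay out $R(x, y)$ as in the previous proof, with the designated agent in the role of $z$. The instances $R_0(x, y), \ldots, R_{T-1}(x, y)$ differ only in the list of $z$. Alice and Bob simulate the algorithm until it first queries $z$. With no further communication, they can then finish the run on each $R_q(x, y)$. By Proposition~\ref{prop:weak}, this gives a guess for each $q$ as to whether $(\alpha_q, \beta_q)$ fails. They repeat this $O(\log(1/\varepsilon))$ times and take majorities, so that each guess is wrong with probability at most $\varepsilon$.

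    They then go through the pairs that were guessed to fail. For each one, Alice sends $\alpha_q$ and Bob reports whether the pair really fails. They output $0$ at the first confirmed failure, and output $1$ if there is none. This protocol computes $\cyc_{N,T}$ with error at most $\varepsilon$. It checks at most $\varepsilon T + 1$ pairs in expectation, so its cost is at most
    \[
        O(\log(1/\varepsilon)) \cdot Q + (\varepsilon T + 1) \cdot 2 N \log N .
    \]
    With $\varepsilon = \min\set{c/4, 1/3}$, Theorem~\ref{thm:cycle} gives $Q = \Omega(T N \log N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:machines}]
    After preprocessing, each stored bit is a function of one batch, so reading it is a query. A Turing machine reads $O(1)$ such bits per step, and a RAM reads $O(\log n)$ per access. Both bounds follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
    The instances $S(x, y)$ and $S^+(x, y)$ are bipartite apart from their unlisted pairs. The proof of Proposition~\ref{prop:super} is unchanged if men list only women and women list only men. For queries to individual agents, the second and third parts of Theorem~\ref{thm:informal} therefore hold for the stable marriage problem as well. Thus the $O(n^2)$ time algorithms for super-stable marriage~\cite{Irving94} and for marriage with forbidden pairs~\cite{DFFS03} are also optimal.
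\end{rem}

\section{The Communication Complexity of the Cycle Problem}\label{sec:cycle}

In this section we prove Theorem~\ref{thm:cycle}. Let $G$ be the symmetric group on $[w]$, where $w$ is sufficiently large, and let $\Lambda = \log |G|$. Logarithms and entropies are in base two. The \dft{interleaved product} of $A = (a_1, \ldots, a_L)$ and $B = (b_1, \ldots, b_L)$ in $G^L$ is
\[
    A * B = a_1 b_1 a_2 b_2 \cdots a_L b_L .
\]
For $g \in G$, let $\off(g)$ be the fraction of points outside a longest cycle of $g$. The \dft{support} of $g$ is the set of points that it moves.

For $X \subseteq [w]$, the \dft{first-return map} $g_X$ sends each point of $X$ to the next point of $X$ on its cycle. Thus $X$ lies on one cycle of $g$ exactly when $g_X$ is a single cycle. If $\tau$ is supported in $X$, then
\begin{equation}\label{eq:return}
    (g\tau)_X = g_X \tau .
\end{equation}
In particular, if $g$ is uniform then so is $g_X$, and $X$ lies on one cycle with probability $1/|X|$.

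\subsection{Products of High-Entropy Sources}

The first lemma adapts Bochert's argument~\cite{Bochert89} from large subgroups to large subsets.

\begin{lem}\label{lem:bochert}
    Let $\Sigma \subseteq G$ with $|\Sigma| > |G|^{4/5}$, and let $\Gamma = \set{\sigma_1 \sigma_2^{-1} : \sigma_1, \sigma_2 \in \Sigma}$. Then there are at least $w/6$ disjoint $3$-cycles, each of which is a product of four elements of $\Gamma$.
\end{lem}
\begin{proof}
    If $|X| \geq w/4$, then $|X|! \geq |G|^{1/5}$ for large $w$. Two elements of $\Sigma$ then lie in the same right coset of $\Sym(X)$, so some non-identity element of $\Gamma$ is supported in $X$.

    Let $W \subseteq [w]$ with $|W| \geq w/2$. Choose a maximal $X \subseteq W$ in which no non-identity element of $\Gamma$ is supported. Then $|X| < w/4$, so some non-identity $\gamma \in \Gamma$ is supported in $W \setminus X$. Let $v$ be a point that $\gamma$ moves. By maximality, some $\gamma' \in \Gamma$ is supported in $X \cup \set{v}$ and moves $v$. The supports of $\gamma$ and $\gamma'$ share exactly one point, so their commutator is a $3$-cycle inside $W$. It is a product of four elements of $\Gamma$, because $\Gamma$ is closed under inverses. Starting from $W = [w]$, we remove such $3$-cycles until fewer than $w/2$ points remain.
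\end{proof}

\begin{lem}\label{lem:core}
    Let $L \geq w^2$ and $\delta = 1/200$. Let $A$ and $B$ be random elements of $G^L$ that are independent given a random variable $Z$. If $H(A \mid Z)$ and $H(B \mid Z)$ are both at least $(1 - \delta) L \Lambda$, then $\E \off(A * B) \geq 1/40$.
\end{lem}
\begin{proof}
    We write $\|\cdot\|$ for total variation distance. For a distribution $\mu$ on $G$ and $g \in G$, we write $\mu g$ for its image under right multiplication by $g$. This operation preserves distances.

    \emph{Step 1: choosing a position.} Let $p_i = a_1 b_1 \cdots a_i b_i$, with $p_0$ the identity. Put
    \[
        C_i = (Z, A_{<i}, B_{>i})
        \qquad\text{and}\qquad
        h_i = H(p_i \mid Z, A_{\leq i}, B_{>i}) .
    \]
    Given $C_i$, the pair $(p_{i-1}, b_i)$ is a function of $B_{\leq i}$, so it is independent of $A_{\geq i}$. Since $p_i = p_{i-1} a_i b_i$, it follows that
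    \[
        I(p_i ; b_i \mid C_i, a_i) = h_i - H(p_{i-1} \mid C_i, a_i, b_i) = h_i - H(p_{i-1} \mid C_i, b_i) = h_i - h_{i-1} .
    \]
    Summed over $i$, these quantities total at most $\Lambda$. By conditional independence and the chain rule, we also have $\sum_i H(a_i \mid C_i) = H(A \mid Z)$ and $\sum_i H(b_i \mid C_i) = H(B \mid Z)$.

    Choose $i \in [L]$ uniformly, and condition on a random value of $C_i$. Abbreviate $a = a_i$, $b = b_i$, and $p = p_{i-1}$. By three applications of Markov's inequality, with probability at least $1/2$ the conditional distribution satisfies
    \begin{equation}\label{eq:position}
        I(pab ; b \mid a) \leq 6\Lambda / L, \qquad H(a) \geq (1 - 6\delta)\Lambda, \qquad H(b) \geq (1 - 6\delta)\Lambda .
    \end{equation}
    Fix such a choice. If a set $Y \subseteq G$ contains $a$ with probability $P \geq 1/2$, then $H(a) \leq 1 + P \log|Y| + (1 - P)\Lambda$. For large $w$, this gives
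    \begin{equation}\label{eq:large}
        |Y| \geq |G|^{1 - 13\delta} .
    \end{equation}
    The same holds with $b$ in place of $a$.

    \emph{Step 2: near-invariance.} Let $\mu_b$ be the distribution of $p$ given $b$, and let $\nu_a$ be the distribution of $pab$ given $a$. Set $\eta = (6\Lambda/L)^{1/4}$, which tends to $0$ as $w$ grows. Since $a$ is independent of $(p, b)$, the distribution of $pab$ given both $a$ and $b$ is $\mu_b\, ab$. By~\eqref{eq:position} and the inequalities of Pinsker and Jensen,
    \[
        \E_{a,b} \|\mu_b\, ab - \nu_a\| \leq \eta^2 .
    \]
    Call a pair of values $(a, b)$ \dft{good} if $\|\mu_b\, ab - \nu_a\| \leq \eta$. Call a value $b$ \dft{typical} if $(a, b)$ is good with probability at least $3/4$ over $a$. By Markov's inequality, $b$ is typical with probability at least $1 - 4\eta$.

    Fix a typical $b$. By~\eqref{eq:large}, there are at least $|G|^{1 - 13\delta}$ typical values $b'$. The group $G$ has at most $2^w \leq |G|^{\delta}$ conjugacy classes. We can therefore choose a typical $b'$ such that the conjugacy class of $\kappa = b\, b'^{-1}$ has at least $|G|^{1 - 14\delta}$ elements. Equivalently, the centralizer of $\kappa$ has at most $|G|^{14\delta}$ elements.

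    Let $Y$ be the set of values $a$ for which $(a, b)$ and $(a, b')$ are both good. This set has probability at least $1/2$, so it satisfies~\eqref{eq:large}. The set $\Sigma = \set{a \kappa a^{-1} : a \in Y}$ then has size at least $|G|^{1 - 27\delta} > |G|^{4/5}$. For $a \in Y$,
    \[
        \|\mu_b\, a \kappa a^{-1} - \mu_{b'}\| = \|\mu_b\, ab - \mu_{b'}\, ab'\| \leq 2\eta .
    \]
    Thus all $\sigma_1, \sigma_2 \in \Sigma$ satisfy $\|\mu_b\, \sigma_1 \sigma_2^{-1} - \mu_b\| = \|\mu_b\, \sigma_1 - \mu_b\, \sigma_2\| \leq 4\eta$. By Lemma~\ref{lem:bochert} and the triangle inequality, there are at least $w/6$ disjoint $3$-cycles $\tau$ with
    \begin{equation}\label{eq:invariant}
        \|\mu_b\, \tau^{\pm 1} - \mu_b\| \leq 16\eta .
    \end{equation}

    \emph{Step 3: splitting cycles.} Condition on the typical value $b$. We have $A * B = pr$, where $r = a_i b_i \cdots a_L b_L$ is now a function of $A_{\geq i}$ and hence independent of $p$. The permutation $g = rp$ is conjugate to $A * B$, so $\off(g) = \off(A * B)$. By independence, the distribution of $g$ also satisfies~\eqref{eq:invariant}.

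    Let $\tau$ be one of the $3$-cycles, and let $X$ be its support. If $X$ lies on one cycle of $g$, then $g_X$ is $\tau$ or $\tau^{-1}$. By~\eqref{eq:return}, one of $g\tau$ and $g\tau^{-1}$ then has the identity as its first-return map. So for every $g$, at least one of $g$, $g\tau$, and $g\tau^{-1}$ does not have $X$ on one cycle. By~\eqref{eq:invariant}, this is the case for $g$ itself with probability at least $1/3 - 16\eta$. When it is, some point of $X$ lies outside the longest cycle.

    Summing over the disjoint $3$-cycles, and averaging over $b$, $C_i$, and $i$, we obtain
    \[
        \E \off(A * B) \geq \frac12 \cdot (1 - 4\eta) \cdot \frac16 \cdot \Bigl(\frac13 - 16\eta\Bigr) \geq \frac{1}{40}
    \]
    for large $w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cycle}}

Let $w = \lfloor N^{1/3} \rfloor$, $L = \lfloor N/w \rfloor$, and $k = \lfloor T/99 \rfloor$. Then $L \geq w^2$ and $k L \Lambda = \Omega(T N \log N)$. Call $(A, B) \in G^L \times G^L$ \dft{joined} if the points $1, \ldots, 100$ lie on one cycle of $A * B$.

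For uniform $(A, B)$ the product is uniform, so $(A, B)$ is joined with probability $1/100$. Given that it is joined, any further point lies on the same cycle with probability $100/101$. Therefore
\begin{equation}\label{eq:giant}
    \E[\,\off(A * B) \mid (A, B) \text{ is joined}\,] \leq 1/101 .
\end{equation}
We will use a cheap protocol to contradict Lemma~\ref{lem:core} with sources that are almost always joined.

\paragraph{Reduction.} Identify $[L] \times [w]$ with a subset of $\Z_N$. Given $(A, B)$, let $\alpha$ send $(i, v)$ to $(i, v a_i)$, and let $\beta$ send $(i, v)$ to $(i + 1, v b_i)$, with $i + 1$ taken modulo $L$. Both permutations fix all other points. The first-return map of $\alpha\beta$ on $\set{1} \times [w]$ is $A * B$. So $(A, B)$ is joined exactly when $(1, 1)$ shares a cycle of $\alpha\beta$ with each of $(1, 2), \ldots, (1, 100)$. After a fixed relabeling of $\Z_N$, each of these $99$ conditions says that a pair of permutations passes.

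A protocol for $\cyc_{N,T}$ of cost $Q$ can therefore decide whether $k$ pairs $(A^1, B^1), \ldots, (A^k, B^k)$ are all joined, where Alice holds $\mathbf{A} = (A^1, \ldots, A^k)$ and Bob holds $\mathbf{B} = (B^1, \ldots, B^k)$. Unused positions are filled with a fixed passing pair. Stop the protocol after $10Q$ bits, which leaves the error at most $1/3 + 1/10$, and take the majority of a constant number of runs. This gives a protocol with error at most $\varepsilon = 10^{-6}$ that never exchanges more than $D = O(Q)$ bits.

\paragraph{Fixing the coins.} Let $J$ be the set of inputs in which all $k$ pairs are joined. Let $J_j$ be the set in which pair $j$ is the only one not joined. Then $|J| = 100^{-k} |G|^{2kL}$ and $|J_j| = 99 |J|$. Fix the coins so that the error rate on $J$, plus the average over $j$ of the error rate on $J_j$, is at most $2\varepsilon$.

Let $U$ be the set of accepted inputs in $J$, and let $U_j$ be the set of accepted inputs in $J \cup J_j$. Then $|U| \geq |J|/2$. The fractions $\theta_j = |U_j \setminus U| / |U_j|$ have average at most $2\varepsilon \cdot 99 \cdot 2 \leq 400\varepsilon$.

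\paragraph{Choosing a coordinate.} Let $\Pi$ be the transcript, and put $Z_j = (\Pi, A^{<j}, B^{>j})$. Write $H_U$ for entropy under the uniform distribution on $U$. By the chain rule,
\[
    \sum_{j=1}^k H_U(A^j \mid Z_j) \geq H_U(\mathbf{A} \mid \Pi, \mathbf{B}) \geq \log|U| - kL\Lambda - D \geq k(L\Lambda - \Delta),
\]
where $\Delta = \log 100 + (D + 1)/k$. The same bound holds for $\sum_j H_U(B^j \mid Z_j)$, by the chain rule in reverse order. Each of these entropies is at most $L\Lambda$. By Markov's inequality, some $j$ satisfies all of
\[
    \theta_j \leq 1600\varepsilon \leq \frac{1}{400}, \qquad H_U(A^j \mid Z_j) \geq L\Lambda - 4\Delta, \qquad H_U(B^j \mid Z_j) \geq L\Lambda - 4\Delta .
\]

\paragraph{Applying Lemma~\ref{lem:core}.} Now draw the input uniformly from $U_j$. The inputs of $U_j$ with a given value of $Z_j$ form a rectangle. Indeed, the transcript defines a rectangle. For $i < j$, the value $A^i$ is fixed, so the condition that pair $i$ is joined restricts only Bob's input. For $i > j$, it restricts only Alice's input, and there is no condition on pair $j$. Hence $A^j$ and $B^j$ are independent given $Z_j$.

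With probability $1 - \theta_j$ the input lies in $U$, and it is then uniform on $U$. By~\eqref{eq:giant} and $|U| \geq |J|/2$,
\[
    \E \off(A^j * B^j) \leq \frac{2}{101} + \frac{1}{400} < \frac{1}{40} .
\]
Conditioning on whether the input lies in $U$ can only decrease entropy, so
\[
    H(A^j \mid Z_j),\ H(B^j \mid Z_j) \geq (1 - \theta_j)(L\Lambda - 4\Delta) .
\]
If $4\Delta \leq L\Lambda/400$, the right side is at least $(1 - 1/200) L\Lambda$, which contradicts Lemma~\ref{lem:core}. Therefore $\Delta > L\Lambda/1600$. For large $N$ this gives $D = \Omega(kL\Lambda)$, and hence $Q = \Omega(T N \log N)$. \qed

\begin{thebibliography}{99}

\bibitem{BBCR13} B.~Barak, M.~Braverman, X.~Chen, and A.~Rao. How to compress interactive communication. \emph{SIAM Journal on Computing}, 42(3), 2013.

\bibitem{Bochert89} A.~Bochert. Ueber die Zahl der verschiedenen Werthe, die eine Function gegebener Buchstaben durch Vertauschung derselben erlangen kann. \emph{Mathematische Annalen}, 33, 1889.

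\bibitem{CL10} J.-H. Chou and C.-J. Lu. Communication requirements for stable marriages. In \emph{CIAC}, 2010.

\bibitem{DFFS03} V.~M.~F. Dias, G.~D. da~Fonseca, C.~M.~H. de~Figueiredo, and J.~L. Szwarcfiter. The stable marriage problem with restricted pairs. \emph{Theoretical Computer Science}, 306, 2003.

\bibitem{ER18} T.~Eden and W.~Rosenbaum. Lower bounds for approximating graph parameters via communication complexity. In \emph{APPROX/RANDOM}, 2018.

\bibitem{FIM07} T.~Fleiner, R.~W. Irving, and D.~F. Manlove. Efficient algorithms for generalized stable marriage and roommates problems. \emph{Theoretical Computer Science}, 381, 2007.

\bibitem{GS62} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1), 1962.

\bibitem{GNOR19} Y.~A. Gonczarowski, N.~Nisan, R.~Ostrovsky, and W.~Rosenbaum. A stable marriage requires communication. \emph{Games and Economic Behavior}, 118, 2019.

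\bibitem{GV15} W.~T. Gowers and E.~Viola. The communication complexity of interleaved group products. In \emph{STOC}, 2015.

\bibitem{GI89} D.~Gusfield and R.~W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.

\bibitem{HMT88} A.~Hajnal, W.~Maass, and G.~Tur\'an. On the communication complexity of graph properties. In \emph{STOC}, 1988.

\bibitem{Irving85} R.~W. Irving. An efficient algorithm for the ``stable roommates'' problem. \emph{Journal of Algorithms}, 6(4), 1985.

\bibitem{Irving94} R.~W. Irving. Stable marriage and indifference. \emph{Discrete Applied Mathematics}, 48(3), 1994.

\bibitem{IM02} R.~W. Irving and D.~F. Manlove. The stable roommates problem with ties. \emph{Journal of Algorithms}, 43(1), 2002.

\bibitem{KV83} V.~A. Kaimanovich and A.~M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Annals of Probability}, 11(3), 1983.

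\bibitem{KN97} E.~Kushilevitz and N.~Nisan. \emph{Communication Complexity}. Cambridge University Press, 1997.

\bibitem{Manlove13} D.~F. Manlove. \emph{Algorithmics of Matching Under Preferences}. World Scientific, 2013.

\bibitem{HN90} C.~Ng and D.~S. Hirschberg. Lower bounds for the stable marriage problem and its variants. \emph{SIAM Journal on Computing}, 19(1), 1990.

\bibitem{RS95} R.~Raz and B.~Spieker. On the ``log rank''-conjecture in communication complexity. \emph{Combinatorica}, 15(4), 1995.

\bibitem{Ronn90} E.~Ronn. NP-complete stable matching problems. \emph{Journal of Algorithms}, 11(2), 1990.

\bibitem{Rosenbaum25} W.~Rosenbaum. A quadratic lower bound for stable roommates solvability. arXiv:2502.06464, 2025.

\bibitem{Segal07} I.~Segal. The communication requirements of social choice rules and supporting budget sets. \emph{Journal of Economic Theory}, 136(1), 2007.

\bibitem{Yao79} A.~C.-C. Yao. Some complexity questions related to distributive computing. In \emph{STOC}, 1979.

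\bibitem{Zhang26} Z.~Zhang. Settling nondeterministic communication complexity of graph connectivity. arXiv:2610.32346, 2026.

\end{thebibliography}

\end{document}
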